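\documentclass[envcountsect,envcountsame]{svjour3}
\usepackage{amsmath,amssymb}

\title{Burr's conjecture holds for almost all trees}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
Burr conjectured that a digraph with chromatic number $2k-2$ contains
every oriented tree with $k$ vertices. We prove this for trees with at most
$(1-\delta)k$ leaves and diameter at most $c(\delta)k/\log k$, and hence for
all orientations of almost all trees. With no restriction on the leaves,
chromatic number $(2+o(1))k$ suffices when the diameter is $o(k/\log k)$.
\end{abstract}

\section{Introduction}

All digraphs below are finite and have no loops. The chromatic number $\chi(D)$
of a digraph $D$ is that of its underlying graph. Deleting one of two opposite
arcs does not change it, so we consider only {\it oriented graphs}, which have
no opposite arcs. We write $N^+(v)$ and $N^-(v)$ for the sets of out-neighbors
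and in-neighbors of $v$, and $d^+(v)$, $d^-(v)$ for their sizes. The subgraph
induced by $S \subseteq V(D)$ is $D[S]$. Leaves, matchings and the diameter
of an oriented tree refer to the underlying tree. Logarithms are natural.

Erd\H{o}s and Gallai~\cite{EG} showed that average degree above $k-2$ forces
a path on $k$ vertices in an undirected graph, and Erd\H{o}s and S\'{o}s
conjectured that it forces all trees on $k$ vertices. For a long time this was
verified class by class; see Sidorenko~\cite{Sid} for an account, and for
trees with many leaves at one vertex. The conjecture was proved in 2026 by
GPT-6 Astra (see \cite{AB,RS}).

No bound on the average degree forces all oriented trees: if the arcs of a
complete bipartite graph all go from one side to the other, there is no
directed path with two arcs. The corresponding question for digraphs is
therefore asked in terms of the chromatic number. For an oriented tree $T$,
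let $f(T)$ be the least integer such that every oriented graph $D$ with
$\chi(D) \geq f(T)$ contains $T$. The following problem dates from
1980~\cite{Burr}.

\vspace{0.3cm}
\noindent
{\bf Burr's Conjecture.}
{\it If $T$ is an oriented tree with $k \geq 2$ vertices then
$f(T) \leq 2k-2$.}
\vspace{0.3cm}

The bound would be sharp, since a regular tournament on $2k-3$ vertices has
no vertex of out-degree $k-1$. Burr proved $f(T) \leq (k-1)^2$ for $k \geq 3$.
Addario-Berry, Havet, Linhares Sales, Reed and Thomass\'{e}~\cite{AHLRT}
roughly halved this, and Bessy, Gon\c{c}alves and Reinald~\cite{BGR} obtained
$O(k^{3/2})$. Recently, Fan, Lu and Chen~\cite{FLC} reached $O(k \log k)$.

The conjectured bound is known for stars and for paths consisting of at most
three directed blocks (see \cite{BGR}). For antidirected trees, whose vertices
are all sources or sinks, it follows from a directed form of the
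Erd\H{o}s--S\'{o}s theorem due to Santos, Stein and Williams~\cite{SSW} and to
Riordan and Scott~\cite{RS}. When $D$ is a tournament, the statement is
Sumner's conjecture, which K\"{u}hn, Mycroft and Osthus~\cite{KMO} proved for
large $k$.

Our main result is proved in Section~\ref{proof_main}.

\begin{theorem}
\label{main}
For every $\varepsilon > 0$ there is $C$ with the following property.
If an oriented tree $T$ has $k \geq 2$ vertices, diameter $d$, and a matching
of $\nu$ edges, then
\[ f(T) \;\leq\; (2+\varepsilon)k \,-\, \frac{\nu}{4} \,+\, C d \log k . \]
\end{theorem}

\begin{corollary}
\label{burr}
\begin{enumerate}
\item[\rm (a)] For every $\delta > 0$ there is $c > 0$ such that Burr's
conjecture holds for all oriented trees with $k$ vertices, at most
$(1-\delta)k$ leaves, and diameter at most $ck/\log k$.
\item[\rm (b)] For a $1-o(1)$ fraction of the labeled trees on $k$ vertices,
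every orientation $T$ satisfies $f(T) \leq 1.93\,k$.
\item[\rm (c)] Oriented trees with $k$ vertices and diameter $o(k/\log k)$
satisfy $f(T) \leq (2+o(1))k$.
\end{enumerate}
\end{corollary}

Stars show that the constant $2$ in (c) cannot be lowered.

Two kinds of trees remain out of our reach. One is the trees of nearly linear
diameter, such as paths. The other is the trees in which nearly all vertices
are leaves; for these we have only the asymptotic bound. The exact bound for
the second kind, even at small diameter, would imply $f(A) \leq 2t-1$ for
{\it every} $t$-vertex tree $A$ whose arcs point towards a root. Indeed, add
$a$ out-leaves to the root, where $a$ is huge. Given $D$ with $\chi(D)=2t-1$,
add a regular tournament on $2a-1$ vertices and all arcs from $D$ to it.
The chromatic number becomes $2(t+a)-2$, and any copy of the enlarged tree
has $A$ inside $D$.

Theorem~\ref{main} is obtained by reducing the problem to spiders.
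A {\it type} is an oriented path with one or two arcs and a distinguished
initial end; there are six types. To {\it attach a leg} of type $F$ at a
vertex $v$ is to take a new copy of $F$ and identify its initial end with $v$.
The {\it spider} $S_F(n)$ consists of $n$ legs of type $F$ attached at one
vertex, its {\it center}. In Section~\ref{proof_legs} we show that attaching
many legs anywhere in a tree costs hardly more than attaching them to a single
vertex:

\begin{theorem}
\label{legs}
Let $F$ be a type, and let $\gamma,\beta > 0$ satisfy
$f(S_F(n)) \leq \gamma n + \beta$ for all $n \geq 1$. For every
$\varepsilon > 0$ there is $C$ such that
\[ f(T) \;\leq\; f(T') + (\gamma+\varepsilon) n + C \log k \]
whenever $T$ has at most $k$ vertices and is obtained from an oriented tree
$T'$ by attaching $n \geq 1$ legs of type $F$ at vertices of $T'$
(not necessarily distinct).
\end{theorem}

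Building the tree in stages, and setting aside a set of small chromatic number
for each stage, is the scheme of \cite{AHLRT,BGR}. The closest result is that
of~\cite{FLC}, which is based on absorbing sets; adding leaves one at a time
by Theorem~\ref{legs} recovers its order $k \log k$. The new point is that the
logarithm is paid once for a whole batch of legs, while the cost per leg is
asymptotically the same as for spiders.

For a type with one arc, the best value is $\gamma=2$. We get below $2k$ in
Theorem~\ref{main} because a leg with two arcs is cheaper than two leaves.
This is proved in Section~\ref{proof_spiders}:

\begin{theorem}
\label{spiders}
There is $\beta$ such that $f(S_F(n)) \leq \frac{15}{4}n + \beta$ for every
type $F$ with two arcs and every $n \geq 1$.
\end{theorem}

We will use a weighted form of greedy coloring.

\begin{remark}
\label{greedy}
Suppose each vertex $v$ of an oriented graph $H$ has a weight $w(v)>0$ and a
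list of colors $L(v)$, and
\begin{equation}
\label{weights}
 \sum_{u \in N_H^+(v)} \bigl( w(v)+w(u) \bigr) \;<\; w(v)\,|L(v)| .
\end{equation}
Then $H$ has a proper coloring from these lists. Indeed, let
$X \subseteq V(H)$ be nonempty, and let $d_X(v)$ be the number of neighbors of
$v$ in $X$. The sum $\sum_{v \in X} w(v) d_X(v)$ equals the sum of $w(v)+w(u)$
over the arcs $vu$ of $H[X]$. Hence some $v \in X$ has $d_X(v) < |L(v)|$, and
this vertex can be colored after the rest of $X$.
\end{remark}

In particular, taking $w \equiv 1$, we see that an oriented graph with all
out-degrees below $n$ is $(2n-1)$-colorable. The same holds for in-degrees, so
\begin{equation}
\label{stars}
 f(S_F(n)) \leq 2n \qquad \mbox{if $F$ has one arc.}
\end{equation}

\section{Proof of Theorem \ref{legs}}
\label{proof_legs}

We need three known results. The first is the Lov\'{a}sz Local Lemma
(see \cite{AS}). It says that if each of finitely many events has probability
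at most $p$ and is mutually independent of all the others except at most $r$,
where $ep(r+1) \leq 1$, then with positive probability none of them occurs.
The second is a special case of the inequalities of McDiarmid and Reed for
self-bounding functions.

\begin{theorem}[\cite{MR}]
\label{concentration}
Let $g$ be a nonnegative function on the subsets of a finite set, such that
for every subset $X$,
\[ 0 \leq g(X)-g(X \setminus \{u\}) \leq 1 \quad (u \in X), \qquad
   \sum_{u \in X} \bigl( g(X)-g(X \setminus \{u\}) \bigr) \leq 2g(X) . \]
Let $R$ be a random subset whose elements are chosen independently, with
arbitrary probabilities, and let $\mu = \mathbb{E}\, g(R)$. For $s>0$, each of
the events $g(R) \geq \mu+s$ and $g(R) \leq \mu-s$ has probability at most
$\exp\bigl(-\frac{s^2}{4(\mu+s)}\bigr)$.
\end{theorem}

The third is a theorem on rainbow matchings due to Munh\'{a} Correia,
Pokrovskiy and Sudakov. The graph in it need not be bipartite.

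\begin{theorem}[\cite{CPS}]
\label{rainbow}
For every $\eta>0$ there is $N_0$ such that the following holds for
$N \geq N_0$. If $M_1,\ldots,M_N$ are matchings in a graph, not necessarily
distinct, each with at least $(1+\eta)N$ edges, then there are pairwise
disjoint edges $e_1 \in M_1,\ldots,e_N \in M_N$.
\end{theorem}

Let $V$ be a finite set. Suppose that each $v \in V$ has a family
$\mathcal{K}_v$ of one-element and two-element subsets of $V$. Let $Y_v$ be
the union of this family. For $S \subseteq V$, let $h_v(S)$ be the largest
number of pairwise disjoint members of $\mathcal{K}_v$ contained in $S$.
We look for a set $S$ such that $h_v(S)$ is, up to a small error, at most $m$
inside $S$ and at least $m$ outside it.

\begin{lemma}
\label{balance}
Let $q \geq 3$ and $\Delta \geq 2$ be integers, let $|Y_v| \leq \Delta$ for
all $v \in V$, and let $m \geq 56 q^3 \log \Delta$. There is a partition
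$V = E_1 \cup \ldots \cup E_q$ (empty parts are allowed) such that, for every
$i$, every $U \subseteq V \setminus E_i$ has a subset $S$ with
\begin{equation}
\label{balanced}
 h_v(S) \leq \bigl(1+\tfrac1q\bigr) m \;\;\mbox{ for } v \in S, \qquad
 h_v(S) \geq \bigl(1-\tfrac1q\bigr) m \;\;\mbox{ for } v \in U \setminus S .
\end{equation}
\end{lemma}

\begin{proof}
An element may belong to arbitrarily many of the sets $Y_v$, so the Local
Lemma does not apply directly. We first divide $V$ into layers by means of
weights. (Related Perron--Frobenius weights are used for majority colorings
in~\cite{KS}.)

Draw an arrow from each $v$ to every element of $Y_v$. Let $W_t(u)$ be the
number of walks along $t$ arrows that end at $u$. Since
$W_t(u) \leq |V|\Delta^t$, the series
$\pi(u) = \sum_{t \geq 0} (2\Delta)^{-t} W_t(u)$ converges, and
\begin{equation}
\label{pi}
 \sum_{v :\, u \in Y_v} \pi(v) \;=\; 2\Delta\,(\pi(u)-1) \;<\; 2\Delta\,\pi(u).
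\end{equation}
Set $\lambda(u) = \lfloor \log_{2\Delta} \pi(u) \rfloor$. If
$\lambda(v) \geq \lambda(u)-q$ then $\pi(v) > (2\Delta)^{-q-1}\pi(u)$.
Thus (\ref{pi}) has two consequences:
\begin{enumerate}
\item[(i)] if $u \in Y_v$ then $\lambda(u) \geq \lambda(v)-1$;
\item[(ii)] each $u$ belongs to at most $(2\Delta)^{q+2}$ sets $Y_v$ with
$\lambda(v) \geq \lambda(u)-q$.
\end{enumerate}
Let $E_i$ consist of the elements with $\lambda \equiv i \pmod q$, and fix
$U \subseteq V \setminus E_i$. The integers not congruent to $i$ form runs of
$q-1$ consecutive values. These runs split $U$ into blocks $U_1,U_2,\ldots$,
which we list in decreasing order of $\lambda$. By (i), if $v \in U_t$ then
$Y_v \cap U \subseteq U_1 \cup \ldots \cup U_t$. We choose $S$ one block at a
time. The value of $h_v(S)$ for $v \in U_t$ is final once $S \cap U_t$ has
been chosen.

Let $S'$ be the set already chosen in the blocks preceding $U_t$. For
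$p \in [0,1]^{U_t}$, form $R \subseteq U_t$ by taking each $u$ independently
with probability $p_u$, and let $\mu_v(p) = \mathbb{E}\, h_v(S' \cup R)$.
We choose $p$ as one finds a mixed Nash equilibrium. The map
\[ p \;\longmapsto\;
   \bigl( \min\{1, \max\{0,\, p_v + m - \mu_v(p)\}\} \bigr)_{v \in U_t} \]
is continuous, so it has a fixed point by Brouwer's theorem. At this point,
\begin{equation}
\label{fixed}
 p_v > 0 \;\mbox{ implies }\; \mu_v \leq m, \qquad
 p_v < 1 \;\mbox{ implies }\; \mu_v \geq m .
\end{equation}

For $v \in U_t$, write $g_v(R) = h_v(S' \cup R)$. Removing an element of $R$
lowers $g_v$ by at most $1$, and can do so only if the element is covered by a
fixed maximum family of disjoint sets. Such a family covers at most $2g_v(R)$
elements, so Theorem~\ref{concentration} applies. Let $A_v$ be the event that
\[ \mu_v \leq m \mbox{ and } g_v(R) > \bigl(1+\tfrac1q\bigr)m,
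   \qquad\mbox{or}\qquad
   \mu_v \geq m \mbox{ and } g_v(R) < \bigl(1-\tfrac1q\bigr)m . \]
Taking $s = (1+\frac1q)m-\mu_v \geq m/q$ in the first case and $s=\mu_v/q$ in
the second, we get $\mathbb{P}(A_v) \leq 2\exp(-m/(8q^2))$.

The event $A_v$ is determined by $R \cap Y_v$. By (ii), it is mutually
independent of all the other events except at most
$\Delta(2\Delta)^{q+2} \leq (2\Delta)^{q+3}-1$ of them. Since
\[ \log \bigl( 2e\,(2\Delta)^{q+3} \bigr) \;\leq\; (2q+9)\log\Delta
   \;\leq\; 7q\log\Delta \;\leq\; \frac{m}{8q^2}, \]
the Local Lemma gives an outcome $R$ of positive probability in which no $A_v$
occurs. In this outcome, $p_v>0$ for $v \in R$, and $p_v<1$ for
$v \in U_t \setminus R$. By (\ref{fixed}), the choice $S \cap U_t = R$
ensures (\ref{balanced}) on $U_t$.
\qed
\end{proof}

\noindent
{\it Proof of Theorem \ref{legs}.}
Choose an integer $q \geq 3$ with
$\gamma \frac{(q+1)^2}{q(q-2)} \leq \gamma+\varepsilon$, and take $N_0$ from
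Theorem~\ref{rainbow} for $\eta=1/q$. Set
\[ N = n+N_0, \qquad \Delta = 2k^2, \qquad
   m = \frac{(1+1/q)N}{q-2} + 56q^3\log\Delta . \]
Given an oriented graph $D$, we will construct $S \subseteq V(D)$ such that
\begin{equation}
\label{cost}
 \chi(D[S]) \;\leq\; (\gamma+\varepsilon)n + C\log k
\end{equation}
and every copy of $T'$ in $D-S$ extends to a copy of $T$ in $D$. This will
prove the theorem, because $\chi(D-S) \geq \chi(D)-\chi(D[S])$.

By a {\it leg at} $v \in V(D)$ we mean the set of vertices other than $v$ in a
copy of $F$ that starts at $v$. Call $v$ {\it free} if there are $k$ pairwise
disjoint legs at $v$, and put $\mathcal{K}_v=\emptyset$ in this case.
If $v$ is not free, the union $X_v$ of a maximal family of disjoint legs at
$v$ has fewer than $2k$ elements and meets every leg at $v$. Call $y \in X_v$
{\it rich} (for $v$) if it belongs to at least $k$ legs at $v$. Let
$\mathcal{K}_v$ consist of the singletons $\{y\}$ with $y$ rich, and of the
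legs at $v$ with no rich vertex. Then $|Y_v| \leq k|X_v| \leq \Delta$, and
every leg at $v$ contains a member of $\mathcal{K}_v$.

Take the partition $E_1,\ldots,E_q$ of $V(D)$ from Lemma~\ref{balance}.
For $i=1,\ldots,q$ in turn, let $S_i$ be the set which the lemma provides when
$U$ consists of the non-free vertices outside
$E_i \cup S_1 \cup \ldots \cup S_{i-1}$. Let $S = S_1 \cup \ldots \cup S_q$.

A spider of type $F$ in $D[S_i]$ with center $v$ has at most
$h_v(S_i) \leq (1+\frac1q)m$ legs. By the hypothesis of the theorem,
$\chi(D[S_i]) \leq \gamma\bigl((1+\frac1q)m+1\bigr)+\beta$. Therefore,
\[ \chi(D[S]) \;\leq\; \gamma(q+1)m + q(\gamma+\beta) . \]
By the choice of $q$ and $m$, this gives (\ref{cost}) with $C$ depending only
on $\gamma,\beta,\varepsilon$.

A non-free vertex $v \notin S$ lies in only one of the sets $E_i$, so it
satisfies the second inequality of (\ref{balanced}) for $q-1$ of the disjoint
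sets $S_i$. Hence,
\begin{equation}
\label{supply}
 h_v(S) \;\geq\; (q-1)\bigl(1-\tfrac1q\bigr)m \;\geq\; (q-2)m
        \;\geq\; \bigl(1+\tfrac1q\bigr)N .
\end{equation}

Consider a copy of $T'$ in $D-S$, and let $v_1,\ldots,v_n$ be the vertices at
which the legs must be attached, listed with repetitions. For each non-free
$v_i$, inequality (\ref{supply}) gives at least $(1+\frac1q)N$ disjoint
members of $\mathcal{K}_{v_i}$ inside $S$. We regard them as a matching,
replacing each singleton $\{y\}$ by an edge from $y$ to a new vertex $y^*$.
Add arbitrary matchings of the required size to have $N$ matchings in all.
Theorem~\ref{rainbow} yields pairwise disjoint sets
$K_i \in \mathcal{K}_{v_i}$, $K_i \subseteq S$, one for each index $i$ with
$v_i$ non-free. Declare these sets and the copy of $T'$ occupied.

Now we complete the legs one by one, marking their vertices as occupied. While
some leg is incomplete, fewer than $k$ vertices are occupied. If $v_i$ is
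free, one of its $k$ disjoint legs is therefore unoccupied. If $v_i$ is not
free and $K_i$ is not already a leg, then $K_i=\{y\}$ with $y$ rich. There are
at least $k$ legs $\{y,z\}$ at $v_i$, and we take one with $z$ unoccupied.
The result is a copy of $T$.
\qed

\section{Proof of Theorem \ref{spiders}}
\label{proof_spiders}

The next lemma says that one seventh of the rays of a star can be prolonged
at almost no cost. Its proof relies on the absence of opposite arcs.

\begin{lemma}
\label{prolong}
Let $j \geq 1$ and $\sigma \in \{+,-\}$. Let the tree $B$ consist of a vertex
with $7j$ out-neighbors, exactly $j$ of which have a leaf attached. These
$j$ leaves are out-neighbors of their parents if $\sigma=+$, and in-neighbors
if $\sigma=-$. Then $f(B) \leq 14j+1$.
\end{lemma}

\begin{proof}
Suppose that an oriented graph $D$ does not contain $B$, and $\chi(D)>14j$.
Passing to a minimal such subgraph, we may assume that
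$d^+(v)+d^-(v) \geq 14j$ for all $v$. Call a vertex $v$ {\it thin} if
$d^\sigma(v)<2j$, {\it big} if $d^+(v) \geq 8j$, and {\it medium} if
$7j \leq d^+(v) < 8j$. Define
\[ w(v) = \min\bigl\{ 7j,\; \max\{1, d^\sigma(v)\} \bigr\} . \]

A big vertex $x$ has fewer than $j$ out-neighbors that are not thin. Otherwise,
take $j$ of them and, for each such vertex $u$ in turn, choose a leaf in
$N^\sigma(u)$. At most $2j-1$ vertices have to be avoided at each choice.
At least $6j$ out-neighbors of $x$ remain unused, so we obtain $B$.

Next, we claim that every medium vertex $x$ satisfies
\begin{equation}
\label{medium}
 \sum_{u \in N^+(x)} w(u) \;<\; 5j\, d^+(x) .
\end{equation}
Write $X=N^+(x)$ and $r=|X|$. Consider the bipartite graph between $X$ and
$V(D) \setminus (X \cup \{x\})$ in which $u \in X$ is joined to $y$ when
$y \in N^\sigma(u)$. A matching of $j$ edges in it would give a copy of $B$.
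By K\H{o}nig's theorem, its edges are covered by $a$ vertices of $X$ and $b$
other vertices, where $a+b \leq j-1$. A vertex $u \in X$ in the cover has
$w(u) \leq 7j \leq r$. Any other $u \in X$ has
$w(u) \leq |N^\sigma(u) \cap X| + b + 1$. As $X$ spans at most $r^2/2$ arcs,
\[ \sum_{u \in X} w(u) \;\leq\; ar + \frac{r^2}{2} + (b+1)r
   \;\leq\; r\Bigl(\frac r2 + j\Bigr) \;<\; 5jr , \]
which proves (\ref{medium}).

Suppose first that $\sigma=+$. No vertex is both big and thin. Take $14j$
colors. Give the big vertices a common list of $2j$ colors, the thin vertices
the other $12j$ colors, and the remaining vertices all the colors. Let $H$ be
obtained from $D$ by deleting the arcs from big vertices to thin ones. A proper
coloring of $H$ from these lists is also a proper coloring of $D$, so we reach
a contradiction once we verify (\ref{weights}). Denote its left side by
$s(v)$.

If $v$ is big, then $w(v)=7j$ and $v$ has fewer than $j$ out-neighbors in $H$,
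so $s(v) < 14j^2 = 2j\,w(v)$. If $v$ is medium, then $w(v)=7j$, and
(\ref{medium}) gives
\[ s(v) \;<\; 12j\, d^+(v) \;<\; 96j^2 \;<\; 14j\,w(v) . \]
Otherwise, $d^+(v) \leq w(v) < 7j$, and $s(v) \leq w(v)\bigl(w(v)+7j\bigr)$.
This is less than $14j\,w(v)$, and less than $12j\,w(v)$ when $v$ is thin.
So (\ref{weights}) holds at every vertex.

Now suppose that $\sigma=-$. Let $z(u)=\max\{0,\,7j-d^-(u)\}$, and note that
$z(u) \geq 7j-w(u)$. Every vertex $x$ with $d^+(x) \geq 7j$ satisfies
\begin{equation}
\label{deficit}
 \sum_{u \in N^+(x)} z(u) \;>\; 14j^2 .
\end{equation}
For medium $x$, the sum exceeds $2j\,d^+(x)$ by (\ref{medium}). A big $x$ has
more than $7j$ thin out-neighbors, each with $z(u)>5j$.

Let $P=\{u : z(u)>0\}$. By the bound on the degrees, $D$ has a vertex of
out-degree at least $7j$, so $P \neq \emptyset$ by (\ref{deficit}). The same
bound gives $d^+(x)>7j$ for all $x \in P$. Summing (\ref{deficit}) over $P$,
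we get
\[ 14j^2 |P| \;<\; \sum_{x \in P} \sum_{u \in N^+(x)} z(u)
   \;\leq\; \sum_{u \in P} d^-(u)\bigl(7j-d^-(u)\bigr)
   \;\leq\; \frac{49}{4}\, j^2 |P| , \]
a contradiction.
\qed
\end{proof}

\noindent
{\it Proof of Theorem \ref{spiders}.}
Reversing all arcs of a tree does not change $f$, so we may assume that the
first arc of $F$ leaves the initial end. Let $j=\lceil n/7 \rceil$. The spider
$S_F(7j)$ contains $S_F(n)$, has $14j+1$ vertices, and is obtained from a tree
$B$ of Lemma~\ref{prolong} by attaching $6j$ legs of the same one-arc type.
By (\ref{stars}), we can apply Theorem~\ref{legs} with $\gamma=2$ and
$\varepsilon=1/48$:
\[ f(S_F(n)) \;\leq\; 14j+1 + \Bigl(12+\frac18\Bigr)j + C\log(14j+1)
   \;\leq\; \frac{105}{4}\,j + \beta' \]
for an absolute constant $\beta'$. It remains to use $j \leq n/7+1$.
\qed

\section{Proof of Theorem \ref{main}}
\label{proof_main}

Root $T$ at any vertex, and take a matching of $\nu-1$ edges that avoids the
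root. (We may assume $\nu \geq 1$.) Partition the non-root vertices into
{\it pieces}: the $\nu-1$ matched pairs and $k-2\nu+1$ singletons. The
{\it level} of a piece is the depth of its vertex nearest to the root, so it
is between $1$ and $d$. The parent of this vertex is the root or belongs to a
piece of a smaller level. Thus, each piece is a leg attached to the tree formed
by the root and the pieces of smaller levels.

Starting from the root, we add the pieces in increasing order of level. All
pieces of the same level and type are added in one step, so there are at most
$6d$ steps. We apply Theorem~\ref{legs} at each step. By (\ref{stars}) and
Theorem~\ref{spiders}, we may take $\gamma=2$ for singletons and $\gamma=15/4$
for pairs. Let $C'$ be the largest of the resulting constants for the six
types. A one-vertex tree has $f=1$, so
\begin{eqnarray*}
 f(T) & \leq & 1 + (2+\varepsilon)(k-2\nu+1)
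        + \Bigl(\frac{15}{4}+\varepsilon\Bigr)(\nu-1) + 6C'd\log k \\
      & \leq & (2+\varepsilon)k - \frac{\nu}{4} + 6C'd\log k .
\end{eqnarray*}
\qed

\vspace{0.3cm}
\noindent
{\it Proof of Corollary \ref{burr}.}
A tree with $k$ vertices and $l$ leaves has a matching of at least $(k-l)/2$
edges. To see this, root the tree and let every non-leaf select an edge to one
of its children. The edges selected at even depths form a matching, and so do
those selected at odd depths. Hence, Theorem~\ref{main} gives
\begin{equation}
\label{leaves}
 f(T) \;\leq\; (2+\varepsilon)k - \frac{k-l}{8} + Cd\log k .
\end{equation}

For (a), take $\varepsilon=\delta/32$, assume $C \geq 2$, and set
$c=\delta/(32C)$. Then (\ref{leaves}) yields $f(T) \leq 2k-\delta k/16$.
The inequalities $1 \leq d \leq ck/\log k$ imply
$k \geq (\log 2)/c > 32/\delta$, so $f(T) \leq 2k-2$.

With probability tending to $1$, a random labeled tree on $k$ vertices has
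$(1/e+o(1))k$ leaves~\cite{Renyi} and diameter at most
$k^{2/3}$~\cite{RSz}. Since $2-(1-1/e)/8 < 1.922$, part (b) follows from
(\ref{leaves}) with $\varepsilon=1/200$.

Part (c) holds because $\varepsilon$ in (\ref{leaves}) is arbitrary.
\qed

\end{document}
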